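# On the Necessity and Sufficiency of Thinning for Model Validation in Small Area Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small area estimates are published from models fitted to the whole of one survey. Data thinning and cross-validation assess a different object: models fitted to part of the data, averaged over hypothetical surveys. We determine when the realized errors of the full-data estimates can be compared, for bounded outcomes and arbitrary estimators. The answer depends on one number, the *thinning cost* $\tau$ of the sampling design. A recursive thinning procedure compares $M$ estimators with error $O\{(\tau\log M)^{1/4}\}$ under every design, and this rate cannot be improved. Conversely, unless $\tau\to0$, no method of any kind can guarantee to match the better of two estimators. The converse holds for all designs when areas are single units, and for designs with bounded area sample sizes that are exchangeable within a bounded number of cells per area. Poisson sampling therefore permits validation, whereas under every fixed-size design validation is, within a factor $\pi/2$, as hard as estimating the area means with no model. For Poisson counts with total exposure $n$ and many areas, we obtain the exact minimax rate $(\log M)^{1/4}n^{-1/8}$.

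## 1 Introduction

Local figures on poverty, employment and disease are usually produced by small area estimation (SAE), in which a model supplements a survey that is too sparse in each area. Different models give different maps, and funds follow the one map that is published. An agency therefore needs to know which of its fitted maps is closest to the truth for the survey it actually ran.

Kawano, Parker and Li (2026) approach this question through data thinning (Neufeld et al., 2024). They show that thinning estimates the mean squared error (MSE) of a fit to reduced data, and that shrinking the resulting *thinning gap* inflates the variance. They regard performance on the particular dataset as out of reach. They also leave open the removal of the gap, the treatment of unknown variances, and extensions to unit-level and count data. We ask which of these obstacles belong to the method and which belong to the problem.

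### 1.1 Existing Approaches and Their Limits

Available guarantees are restricted in one or more of four ways.

- **Reduced data (A):** the estimator being assessed is fitted to less data than the published one.
- **Average error (B):** the target is an expectation over surveys.
- **Regular estimators (C):** the estimator must be smooth or stable.
- **Gaussian errors (D):** direct estimates must be Gaussian with known variances.

Gaussian thinning and the coupled bootstrap (Oliveira et al., 2024) have limits A, B and D. Antithetic randomization (Liu et al., 2024) removes A at the price of C. Stein's unbiased risk estimate can track the realized error (Bellec and Zhang, 2021), under C and D.

Design-based cross-validation avoids D. The score of Dong and Li (2026) applies to arbitrary estimators and targets their training-sample MSE (A, B). It has an unidentifiable remainder, which vanishes as the direct estimates become precise. Kawano, Li and Parker (2026) debias a related score, assuming that the fold fits center on the full-sample fit (C).

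For independent data, Bates et al. (2024) show in linear regression that cross-validation tracks average rather than realized error. Luo and Barber (2024) prove limits on black-box inference about the average. Gastpar et al. (2024) and Feldman et al. (2026) study when a known algorithm's test error can be estimated from its training sample, and Talwar (2026) studies evaluation without access to the training process. Our question is which *sampling designs* allow *all* estimators to be validated.

### 1.2 Thinning as the Criterion for Validation

Try to split one test unit off the sample while leaving a training sample that still follows the original design. We call the smallest achievable probability of failure the thinning cost $\tau$.

First, we show that a small cost is sufficient. We thin repeatedly, and use each test fold to correct a benchmark vector in the direction where the refitted candidates show it to be most wrong. The final benchmark can replace the truth when the full-data fits are compared. This removes A–D together (Theorem 3.2 and Corollary 3.3).

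Second, we show that a small cost is necessary. Our main result, Theorem 4.3, states that three properties are equivalent: the cost vanishes, realized errors can be compared consistently, and some estimator matches the better of any two candidates. Within its scope, whenever any method can validate arbitrary estimators, thinning can.

Third, we prove that the rate is optimal, both over survey designs of a given cost and for Poisson counts (Theorems 5.1 and 5.2).

Several tools are borrowed. The benchmark update is the energy-decrement step of iterative database constructions (Gupta et al., 2012) and multiaccuracy boosting (Hébert-Johnson et al., 2018), combined with a median of means (Nemirovsky and Yudin, 1983). The converse uses the duality of Strassen (1965) and the secret sharing scheme of Ito et al. (1987). It also uses signs of Gaussian vectors, as in Nesterov's (1998) $\pi/2$ theorem, which Chen et al. (2020) applied to sampling.

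Section 2 defines the problem and the thinning cost. Sections 3 and 4 prove sufficiency and necessity. Section 5 gives the optimal rates, and Section 6 discusses limitations.

## 2 Background

### 2.1 Small Area Estimation Under a Sampling Design

A finite population $U$ is divided into areas $U_1,\dots,U_m$ of sizes $N_i$. Unit $u$ has a fixed unknown outcome $x_u\in[0,1]$, and $\theta_i$ is the mean outcome in area $i$. A sample $S\subseteq U$ is drawn from a known design $p$, which may be any distribution on subsets. We observe $D=(S,x_S)$ and write $n_i=|S\cap U_i|$.

Fix area weights $w_i>0$ with sum one, and let $\langle a,b\rangle=\sum_iw_ia_ib_i$, with norm $\|\cdot\|$. The *candidates* $f_1,\dots,f_M$, $M\ge2$, are arbitrary measurable maps from data to $\mathbb R^m$. Their realized errors are
$$L_j=\|f_j(D)-\theta\|^2 .$$
With equal weights, $\mathbb E L_j$ is the design-based version of the full-data oracle MSE of Kawano, Parker and Li (2026).

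A *procedure* returns estimates $\hat\Delta_{jk}$ of $L_j-L_k$. It may be randomized and may use full knowledge of the maps $f_j$. We measure its error relative to the distance between the fits:
$$\mathrm{err}=\max_{j,k:\ f_j(D)\ne f_k(D)}\frac{|\hat\Delta_{jk}-(L_j-L_k)|}{2\|f_j(D)-f_k(D)\|},\qquad 
\mathcal E_M=\sup_{f_1,\dots,f_M}\ \inf_{\hat\Delta}\ \sup_x\ \mathbb E[\mathrm{err}].$$
An empty maximum is zero.

A weaker goal is to match the better of two candidates on average, by selection, averaging or any other estimator $\tilde\theta$. Its minimax regret is
$$\mathcal R=\sup_{f_1,f_2}\ \inf_{\tilde\theta}\ \sup_x\Big\{\mathbb E\|\tilde\theta-\theta\|^2-\min_{j}\mathbb E L_j\Big\},$$
where $f_1,f_2$ take values in $[0,1]^m$. For such candidates, selecting by the sign of $\hat\Delta_{12}$ loses at most $2\,\mathrm{err}$. Hence
$$\mathcal R\le2\mathcal E_2\le2\mathcal E_M. \tag{1}$$

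### 2.2 The Thinning Cost of a Design

Let $\mu_u=w_i/N_i$ for $u\in U_i$. An ideal test unit is a draw $I\sim\mu$ independent of $S$.

A *thinning rule* is a randomized map that, given $S$, either fails or returns a pair $(s',u)$ with $s'\cup\{u\}\subseteq S$. We require that, for $S\sim p$,
$$\mathbb P\{\text{the output is }(s',u)\}\le p(s')\,\mu_u\quad\text{for all }s',u. \tag{2}$$
Apart from failures, the output thus behaves like a full sample and an independent test unit. The *thinning cost* $\tau$ is the smallest failure probability of a thinning rule.

A family $\mathcal A$ of subsets of $U$ is *increasing* if it contains every superset of each of its members.

**Proposition 2.1 (Dual form of the cost).**
$$\tau=\max_{\mathcal A\ \mathrm{increasing}}\big[\mathbb P\{S\cup\{I\}\in\mathcal A\}-\mathbb P\{S\in\mathcal A\}\big]. \tag{3}$$

*Proof.* Join a source to each pair $(s',u)$ with capacity $p(s')\mu_u$. Join that pair to every $s\supseteq s'\cup\{u\}$ with infinite capacity, and join each $s$ to a sink with capacity $p(s)$. Flows are exactly the joint laws of the input and the successful output of a thinning rule, so the maximum flow is $1-\tau$.

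A minimum cut may be taken to have on its source side an increasing family $\mathcal A$ and all pairs with $s'\cup\{u\}\in\mathcal A$. Its capacity is $1-\mathbb P\{S\cup\{I\}\in\mathcal A\}+\mathbb P\{S\in\mathcal A\}$. The max-flow min-cut theorem gives (3). ∎

Call a design *non-nested* if no possible sample is a proper subset of another. Every fixed-size design is non-nested, whatever its strata, clusters and inclusion probabilities.

**Proposition 2.2 (Costs of standard designs).**

1. Under Poisson sampling with inclusion probabilities $\pi_u>0$, let $W=\sum_{u\in S}\mu_u/\pi_u$. Then $\tau=\frac12\mathbb E|W-1|$. If $\pi_u\ge n\mu_u$ for all $u$, then $\tau\le1/(2\sqrt n)$.
2. Let $\mu$ be uniform. Under simple random sampling with a size that is uniform on $k$ consecutive integers, $\tau\le1/k$.
3. Under a non-nested design, $\tau=1-\mathbb E\,\mu(S)$.

*Proof.* For part 1, $\mathbb P\{S\cup\{u\}=s\}=p(s)/\pi_u$ when $u\in s$, so $S\cup\{I\}$ has density $W$ with respect to $p$. The bracket in (3) equals $\mathbb E[(W-1)1\{S\in\mathcal A\}]$, and the increasing family $\{W>1\}$ maximizes it. Now use $\mathbb EW=1$ and $\operatorname{Var}W\le\sum_u\mu_u^2/\pi_u$.

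For part 2, $S\cup\{I\}$ can be extended to a simple random sample of size $\min(|S|+1,|U|)$. The laws of $|S|$ and $|S|+1$ are at total variation distance $1/k$.

For part 3, the bracket is at most $\mathbb P\{I\notin S\}$. The family of proper supersets of possible samples attains this value. ∎

An optimal rule for Poisson sampling is explicit. Choose $u\in S$ with probability $\mu_u/\{\pi_u\max(1,W)\}$, and fail if no unit is chosen. Then remove $u$ from the sample with probability $1-\pi_u$.

### 2.3 Motivating Example: Two Maps That Fit the Sample

Let each area be one unit, and take a simple random sample of fixed size $n\le m/2$. Generate $2^n+1$ binary populations by fair coin tosses, and let the truth be a random one of them. With probability $(1-2^{-n})^{2^n-1}\ge1/e$, exactly two of them agree with the sample. Let the candidates report these two. One is perfect and the other is wrong in about half the unsampled areas, yet the data cannot tell them apart. This is a version of the coding examples of Elder (2016).

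Poisson sampling with the same inclusion probabilities defeats this example, because the sample size is rarely within a few units of $n$. Section 3 shows that it defeats every example. Section 4 shows how to build an example from any increasing family.

## 3 Validation with Recursive Thinning

### 3.1 Assumptions and Conventions

We first state what is needed for general data $D$ with a target $\theta\in[0,1]^m$. Throughout, $B=\lceil4\log_2M\rceil$.

**Assumption 3.1 (A split with gap $\delta$ and noise $v$).** There is a randomized map, involving no unknown quantities, that sends $D$ either to a failure or to $(D',z_1,\dots,z_B)$. For every value of the unknowns, its output is within total variation distance $\delta\in(0,1]$ of an *ideal law* under which:

1. there is no failure, and $D'$ has the law of $D$;
2. $D',z_1,\dots,z_B$ are independent;
3. $\mathbb Ez_b=\theta$ and $\operatorname{Var}\langle g,z_b\rangle\le v\|g\|^2$ for all $g\in\mathbb R^m$.

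Let $\mathcal G(D)$ be the set of unit vectors $(f_j-f_k)/\|f_j-f_k\|$, $j<k$, formed from the distinct fits to $D$. Given a benchmark $h\in[0,1]^m$, we estimate $L_j-L_k$ by
$$\hat\Delta_{jk}=\|f_j-h\|^2-\|f_k-h\|^2 .$$
Since $\hat\Delta_{jk}-(L_j-L_k)=2\langle f_j-f_k,\theta-h\rangle$,
$$\mathrm{err}=\max_{g\in\mathcal G(D)}|\langle g,\theta-h\rangle|\le1. \tag{4}$$
The benchmark need not be close to $\theta$. It only has to be accurate in the directions in which the fits differ.

### 3.2 The Recursive Benchmark

**Algorithm 1: $\mathrm{Bench}(D)$**

1. With probability $\delta$, return $(\frac12,\dots,\frac12)$. Otherwise apply the split, and return the same vector if it fails.
2. Given $(D',z_1,\dots,z_B)$, compute $h=\mathrm{Bench}(D')$ with fresh randomness.
3. Fit the candidates to $D'$. If $\mathcal G(D')$ is empty, return $h$.
4. For $g\in\mathcal G(D')$, set $\hat e(g)=\operatorname{median}_b\langle g,z_b-h\rangle$. Let $\hat g$ maximize $|\hat e(g)|$.
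5. Return $h+\hat e(\hat g)\hat g$, with each coordinate clipped to $[0,1]$.

The algorithm stops almost surely and refits each candidate at most $1/\delta$ times on average. It never tests the full-data fits. Nevertheless, its output is accurate for them.

**Theorem 3.2 (Comparison of realized full-data errors).** Under Assumption 3.1, for all candidates and all values of the unknowns, the benchmark $\mathrm{Bench}(D)$ satisfies
$$\big(\mathbb E[\mathrm{err}^2]\big)^{1/2}\le2\sqrt\delta+12\sqrt v .$$
The full-data fit $f_{\hat\jmath}$ nearest to the benchmark satisfies $\sqrt{L_{\hat\jmath}}\le\min_j\sqrt{L_j}+2\,\mathrm{err}$.

*Proof.* Write $\mathbb E^*$ for expectation when steps 2–5 are run under the ideal law. Set $e(g)=\langle g,\theta-h\rangle$ and $\omega=\max_{g\in\mathcal G(D')}|\hat e(g)-e(g)|$. If $\mathcal G(D')$ is empty, read $\omega$ and $e(\hat g)$ as zero.

*Accuracy of the test folds.* Condition on $(D',h)$. If $|\hat e(g)-e(g)|^2>t$, then at least $B/2$ of the independent variables $\langle g,z_b-\theta\rangle^2$ exceed $t$. Each does so with probability at most $v/t$. There are at most $M^2\le2^{B/2}$ directions. For $t\ge8v$, therefore,
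$$\mathbb P^*(\omega^2>t)\le2^{B/2}\,2^B(v/t)^{B/2}\le(8v/t)^2,$$
and so $\mathbb E^*\omega^2\le16v$.

*Progress in one step.* Let $h'$ be the returned vector. Clipping cannot increase the distance to $\theta$, so
$$\|h'-\theta\|^2\le\|h-\theta\|^2-2\hat e(\hat g)e(\hat g)+\hat e(\hat g)^2\le\|h-\theta\|^2-e(\hat g)^2+\omega^2. \tag{5}$$

*Stationarity.* Let $V=\mathbb E\|\mathrm{Bench}(D)-\theta\|^2$ under the actual law. The initial coin toss contributes at most $\delta/4$ to $V$. Squared distances lie in $[0,1]$, so replacing the split by its ideal law changes the remaining contribution by at most $\delta$.

Under the ideal law, $(D',h)$ is distributed as $(D,\mathrm{Bench}(D))$. In particular $\mathbb E^*\|h-\theta\|^2=V$, and (5) gives
$$V\le\tfrac54\delta+\mathbb E^*\|h'-\theta\|^2\le\tfrac54\delta+V-\mathbb E^*e(\hat g)^2+16v .$$
Thus $\mathbb E^*e(\hat g)^2\le\frac54\delta+16v$.

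By the same equality in distribution and (4), err has the law of $\max_g|e(g)|$. This maximum is at most $|e(\hat g)|+2\omega$, and Minkowski's inequality gives the first claim. For the second, every $j$ satisfies
$$L_{\hat\jmath}-L_j\le2\,\mathrm{err}\,\|f_{\hat\jmath}-f_j\|\le2\,\mathrm{err}\,\big(\sqrt{L_{\hat\jmath}}+\sqrt{L_j}\big).\qquad∎$$

The proof never requires $f_j(D')$ to resemble $f_j(D)$. If the benchmark were often wrong about the current fits, one more step would improve it. One more step barely changes its distribution, so it cannot often be wrong.

### 3.3 Surveys and Counts

**Corollary 3.3 (Arbitrary designs).** For every design, $\mathcal E_M\le9(B\tau)^{1/4}$.

*Proof.* By (4) we may assume $B\tau\le1/4$. The argument works with any upper bound in place of $\tau$, so we may also assume $\tau>0$.

Let $k=\lceil(B\tau)^{-1/2}\rceil$. Apply an optimal thinning rule $Bk$ times, each time to the sample left by the previous application. By (2) and induction, the sub-probability law of the sample and test units after $r$ successes is at most $p\otimes\mu^{\otimes r}$. Each application therefore adds at most $\tau$ to the failure probability. The final output is within total variation distance $\delta=Bk\tau\le2\sqrt{B\tau}$ of $p\otimes\mu^{\otimes Bk}$.

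Divide the test units into $B$ folds of size $k$, counting repeats, and set
$$z_{b,i}=\frac12+\frac1{kw_i}\sum_{u\text{ in fold }b}\Big(x_u-\frac12\Big)1\{u\in U_i\}.$$
Assumption 3.1 holds with $v=1/(4k)$. Theorem 3.2 gives the constant $2\sqrt2+6<9$. ∎

For Poisson sampling with $\pi_u\ge n\mu_u$, the error is $O\{(\log M)^{1/4}n^{-1/8}\}$, with $O(n^{1/4})$ refits. Area sample sizes may stay bounded, and no sampling variance is used.

**Corollary 3.4 (Counts).** Let $D$ consist of independent counts $y_i\sim\mathrm{Poisson}(nw_i\theta_i)$, and define $\mathcal E_M$ with a supremum over $\theta\in[0,1]^m$. Then $\mathcal E_M\le14(B/\sqrt n)^{1/4}$.

*Proof.* We may assume $\delta=(B/\sqrt n)^{1/2}\le1$. Put $\epsilon=1-\delta/\sqrt n$. Send each event independently to $D'$ with probability $\epsilon$, and otherwise to one of $B$ equally likely folds. The resulting count vectors are independent and Poisson.

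The Hellinger affinity between the laws of $D'$ and $D$ is at least $\exp\{-n(1-\sqrt\epsilon)^2/2\}$. Their total variation distance is therefore at most $(1-\epsilon)\sqrt n=\delta$. Fold $b$ has means $w_i\theta_i/\delta$, so multiplying its counts by $\delta/w_i$ gives $z_b$ with $v=\delta$. Apply Theorem 3.2. ∎

*Remark 3.5.* Gaussian thinning also supplies a split. Take $y_i\sim N(\theta_i,d_i)$, equal weights, $\epsilon\ge1/2$ and $D'=y^{(1)}/\epsilon$. Pinsker's inequality gives $\delta\le(1-\epsilon)\sqrt m/2$, and $B$ equal test folds give $v=B\max_id_i/\{(1-\epsilon)m\}$. For bounded $B$ and $d_i$, both vanish when $1-\epsilon=m^{-3/4}$. Exact Gaussianity thus builds in a property that the actual design may lack.

## 4 The Necessity of Thinning

### 4.1 A Lower Bound for Every Design

Fix an increasing family $\mathcal A$. For $s\notin\mathcal A$, define
$$s^+=\{u\in U:\ s\cup\{u\}\notin\mathcal A\}\supseteq s .$$
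These are the units that can be added, one at a time, without entering $\mathcal A$. The next theorem says that validation is at least as hard as estimating the area means from all of them.

**Theorem 4.1.** Let $(\xi_u)_{u\in U}$ be any centered Gaussian vector with unit variances, and let $\bar\xi_i$ be its mean over $U_i$. For every design and every increasing $\mathcal A$,
$$\mathcal R\ \ge\ \frac1{2\pi}\sum_{s\notin\mathcal A}p(s)\sum_{i=1}^mw_i\operatorname{Var}\big(\bar\xi_i\mid\xi_u,\ u\in s^+\big).$$

*Proof.* We construct a random population, independent of $S$, in which the sample reveals the unobserved part of $\xi$ up to one global sign. We may assume $\emptyset\notin\mathcal A$.

*Step 1: The hidden sign.* Write $\xi_u=a_u^\top G$, where $G$ is a standard Gaussian vector and the $a_u$ are Euclidean unit vectors. For $s\notin\mathcal A$, let $Q_s$ be the projection onto the orthogonal complement of $\{a_u:u\in s^+\}$. Let $J$ be an independent uniform sign, and set
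$$\sigma_s=J\,Q_sG .$$
If $t\subseteq s\notin\mathcal A$, then $t^+\supseteq s^+$, because $\mathcal A$ is increasing. Hence $Q_t=Q_tQ_s$, and
$$\sigma_t=Q_t\sigma_s. \tag{6}$$
The vector $\xi_s=(\xi_u)_{u\in s}$ is a function of $G-Q_sG$, which is independent of the symmetric vector $Q_sG$. Therefore $J$ is independent of $(\xi_s,\sigma_s)$.

*Step 2: The population.* Fix a Borel injection $\phi$ from the space containing $G$ into $[0,1)$. For each nonempty $t\notin\mathcal A$, draw shares $(r_{t,u})_{u\in t}$ uniformly from the tuples in $[0,1)^t$ whose sum is $\phi(\sigma_t)$ modulo one. Do this independently over $t$, given $(G,J)$. Together, the shares for $t$ determine $\sigma_t$. Any proper subfamily consists of independent uniforms, whatever the value of $\sigma_t$.

Fix $\eta\in(0,\frac12)$, let $b_u=1\{\xi_u>0\}$, and define
$$x_u=(1-\eta)b_u+\eta\,\psi_u\big(b_u,(r_{t,u})_t\big),$$
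where $\psi_u$ is a Borel injection into $[0,1]$. Then $x_u\in[0,1]$ and $|x_u-b_u|\le\eta$. Moreover, $x_u$ determines the shares held by $u$.

Let $\mathcal D=(S,x_S,\sigma_\emptyset)$, and suppose $S=s\notin\mathcal A$. Then $\mathcal D$ determines $\sigma_s$. The complete sets of shares in the sample are those with $t\subseteq s$. By (6), the law of $\mathcal D$ given $(G,J)$ depends only on $(\xi_s,\sigma_s)$. Step 1 now shows that
$$J\text{ is uniform given }\mathcal D\text{ on the event }\{S\notin\mathcal A\}. \tag{7}$$

*Step 3: The candidates.* Let $f_\pm=\mathbb E[\theta\mid\mathcal D,J=\pm1]$, with any value in $[0,1]^m$ where this is undefined. Put $d=(f_+-f_-)/2$.

Once $\sigma_\emptyset$ is fixed, $f_+$ and $f_-$ are functions of the data, so they are a permitted pair of candidates. The worst-case regret of any $\tilde\theta$ against them is at least
$$\mathbb E\big[\|\tilde\theta-\theta\|^2-\|f_J-\theta\|^2\mid\sigma_\emptyset\big]=\mathbb E\big[\|\tilde\theta-f_J\|^2\mid\sigma_\emptyset\big]\ge\mathbb E\big[1\{S\notin\mathcal A\}\|d\|^2\mid\sigma_\emptyset\big].$$
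The equality holds because $f_J=\mathbb E[\theta\mid\mathcal D,J]$, and the inequality follows from (7). Averaging over $\sigma_\emptyset$ gives
$$\mathcal R\ge\mathbb E\big[1\{S\notin\mathcal A\}\|d\|^2\big]. \tag{8}$$

*Step 4: Their separation.* Condition on $S=s\notin\mathcal A$. Let $\bar a_i$ be the mean of $a_u$ over $U_i$, and put $T=\bar a_i^\top\sigma_s$. Then $T$ is a function of $\mathcal D$, and
$$V_i:=\mathbb ET^2=\bar a_i^\top Q_s\bar a_i=\operatorname{Var}(\bar\xi_i\mid\xi_u,\ u\in s^+).$$
By (7), $d_i=\mathbb E[J\theta_i\mid\mathcal D]$. Since $\mathbb E[b_uG]=a_u/\sqrt{2\pi}$,
$$\mathbb E[d_iT]=\mathbb E\big[\theta_i\,\bar a_i^\top Q_sG\big]\ge V_i/\sqrt{2\pi}-\eta\sqrt{V_i}.$$
The Cauchy–Schwarz inequality gives $(\mathbb Ed_i^2)^{1/2}\ge\sqrt{V_i/2\pi}-\eta$. Substitute this into (8) and let $\eta\to0$. ∎

The candidates do not need microdata. If the maps $\psi_u$ write the digits 1 and 2 in disjoint sets of decimal places, the area sample totals determine $D$. The bound therefore holds for area-level estimators as well.

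### 4.2 The Characterization

**Assumption 4.2 (Design cells).** Area $i$ is divided into $H_i$ cells, and $p$ is unchanged by permuting units within any cell. We write $\kappa=\sum_iw_i(\mathbb En_i+H_i)$.

Cells may be strata or classes of equal inclusion probability. The joint law of their sample sizes is unrestricted. Every design satisfies the assumption with one unit per cell, and $\kappa\le2$ when areas are single units.

**Theorem 4.3 (Thinning is necessary and sufficient).** Under Assumption 4.2, for every $M\ge2$,
$$\frac{\tau^2}{4\pi\kappa}\ \le\ \mathcal R\ \le\ 2\mathcal E_M\ \le\ 18(B\tau)^{1/4}.$$
Along any sequence of surveys with $\kappa$ bounded, the following are therefore equivalent:

1. The thinning cost vanishes: $\tau\to0$.
2. The realized errors of any fixed number of candidates can be compared consistently: $\mathcal E_M\to0$.
3. The better of any two candidates can be matched by some estimator: $\mathcal R\to0$.

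When these hold, Algorithm 1 achieves both 2 and 3.

*Proof.* In view of (1) and Corollary 3.3, only the first inequality remains.

Let $F(\mathcal A)$ be the bracket in (3). It satisfies $F(\mathcal A\cup\mathcal A')+F(\mathcal A\cap\mathcal A')=F(\mathcal A)+F(\mathcal A')$, so the union of two maximizers is a maximizer. Let $\mathcal A$ be the union of all of them. Because $p$ and $\mu$ are invariant under permutations within cells, so is $\mathcal A$.

Take $s\notin\mathcal A$. Exchanging two unsampled units of a cell $c$ leaves $s$ unchanged. Hence either $c\subseteq s^+$, or $c\cap s^+=c\cap s\ne c$. In the second case call $c$ *blocked*. No cell is blocked when $s\in\mathcal A$.

Write $N_c$ for the size of cell $c$, $n_c$ for its sample size, and $i=i(c)$ for its area. Then
$$\tau=\mathbb P\{S\notin\mathcal A,\ I\notin S^+\}=\mathbb E\sum_{c\text{ blocked}}w_i\frac{N_c}{N_i}\Big(1-\frac{n_c}{N_c}\Big). \tag{9}$$

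Apply Theorem 4.1 with $\xi_u=(\alpha_c+\beta_u)/\sqrt2$ for $u\in c$, where all $\alpha_c$ and $\beta_u$ are independent standard Gaussians. Given $n_c$ of its values, the mean of $\xi$ over cell $c$ has variance
$$\frac1{2N_c^2}\Big\{N_c-n_c+\frac{(N_c-n_c)^2}{n_c+1}\Big\}\ \ge\ \frac{1-n_c/N_c}{2(n_c+1)} .$$
Different cells are independent, so
$$\mathcal R\ge\frac1{4\pi}\,\mathbb E\sum_{c\text{ blocked}}w_i\Big(\frac{N_c}{N_i}\Big)^2\frac{1-n_c/N_c}{n_c+1}.$$
Finally, $\mathbb E\sum_cw_{i(c)}(n_c+1)=\kappa$. Applying Cauchy–Schwarz to (9) gives $\tau^2\le4\pi\mathcal R\kappa$. ∎

*Remark 4.4.* There is also a form with no condition on the design. The cost depends only on $(p,\mu)$, so it does not change when areas are subdivided and weighted by $\mu$. Subdividing into single units gives $\kappa\le2$. For an arbitrary sequence of designs, validation is therefore possible for every subdivision of the areas if and only if $\tau\to0$.

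### 4.3 Fixed-Size Designs

Let $\mathcal M=\inf_{\tilde\theta}\sup_x\mathbb E\|\tilde\theta-\theta\|^2$ be the minimax MSE with no model. Ignoring both candidates gives $\mathcal R\le\mathcal M$. With a fixed sample size, little more can be guaranteed.

**Corollary 4.5.** For every non-nested design and every system of areas, $\frac2\pi\mathcal M\le\mathcal R\le\mathcal M$.

*Proof.* Let $\mathcal A$ consist of the proper supersets of possible samples, so that $S\notin\mathcal A$ and $S^+=S$ almost surely. For a correlation matrix $\Sigma$ and real coefficients $\lambda$, put
$$\Psi(\lambda,\Sigma)=\sum_sp(s)\sum_iw_i\,\mathbb E_{\xi\sim N(0,\Sigma)}\Big(\bar\xi_i-\sum_{u\in s}\lambda_{s,i,u}\xi_u\Big)^2 .$$
Theorem 4.1 gives $2\pi\mathcal R\ge\sup_\Sigma\inf_\lambda\Psi$. The function $\Psi$ is convex in $\lambda$ and linear in $\Sigma$, and correlation matrices form a compact convex set. By the minimax theorem, the two operations can be exchanged.

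Given $x$, take $\Sigma_{uu'}=(2x_u-1)(2x_{u'}-1)$ off the diagonal. Then $\Psi(\lambda,\Sigma)$ is at least four times the MSE of the estimator $\frac12+\sum_{u\in S}\lambda_{S,i,u}(x_u-\frac12)$. Hence $2\pi\mathcal R\ge4\mathcal M$. ∎

For example, consider $m$ equally weighted areas of 1,000 units each. If exactly 50 units are drawn at random from each area, $\mathcal R$ stays bounded away from zero as $m\to\infty$. If each unit is instead included independently with probability $0.05$, then $\mathcal R$ and $\mathcal E_M$ tend to zero.

## 5 Optimal Rates

The fourth root in Section 3 cannot be improved. Below, $c$ and $C$ are positive absolute constants, and $\asymp$ denotes equality up to such constants.

**Theorem 5.1 (Surveys).** Let $n$ be a positive integer, and let the areas be $m\ge2n$ single units with equal weights.

1. Under simple random sampling with a size uniform on $\{1,\dots,n\}$,
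$$\mathcal E_M\asymp\min\{1,(\log M/n)^{1/4}\}.$$
Consequently, for $0<t\le1$, the supremum of $\mathcal E_M$ over surveys with $\tau\le t$ has order $\min\{1,(t\log M)^{1/4}\}$.
2. Under Poisson sampling with $\pi_u=n/m$, and with $r=\min\{1,\log M/\sqrt n\}$,
$$c\,r^{1/3}\le\mathcal E_M\le C\,r^{1/4}.$$
Consistent comparison is therefore possible exactly when $\log M=o(\sqrt n)$.

**Theorem 5.2 (Counts).** In the model of Corollary 3.4, let the weights be equal, let $m\ge n^2$, and let $n$ exceed an absolute constant. Then, for all $M\ge2$,
$$\mathcal E_M\asymp\min\{1,(\log M)^{1/4}n^{-1/8}\}.$$

The upper bounds follow from Proposition 2.2, (4), and Corollaries 3.3 and 3.4. The lower bounds are proved in the Appendix, and hold for candidates with values in $\{0,1\}^m$. They combine many copies of the example in Section 2.3, tuned to different sample sizes, so that some copy is likely to be unresolved at the size observed.

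## 6 Discussion and Future Work

The thinning gap and the restriction to average error are not inherent in validation. Both can be removed when the design has a small thinning cost. When the cost stays large and $\kappa$ is bounded, some pair of estimators defeats every method. Guarantees for fixed-size surveys must then restrict the estimators or the population, or concern a fit to reduced data. Proposition 2.2 suggests a further option at the planning stage, which is to randomize the sample size.

These are worst-case results. The hard populations in Section 4 store information in the trailing digits of the outcomes. They mark the limits of assumption-free validation and do not suggest that cross-validation fails for ordinary Fay–Herriot fits. Our constants are too large to give useful numerical guarantees at typical survey sizes, and we have not studied Algorithm 1 empirically. We also estimate only differences of errors. Adding the zero vector as a candidate yields $L_j-\|\theta\|^2$, but the fixed quantity $\|\theta\|^2$ must be estimated separately.

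Three questions remain open. Theorem 5.1 leaves the exact exponent for Poisson sampling between $1/4$ and $1/3$. For a fixed geography with unbounded $\kappa$, Corollary 3.3 and Theorem 4.1 both apply but need not agree. Finally, the characterization may change if outcomes are known to be binary.

## 7 Appendix

### 7.1 Two Lemmas

Both constructions generate $K$ random dictionaries of binary words. They build $\theta$ from one word in each dictionary, with indices chosen uniformly and independently. The candidates and the procedure may depend on the dictionaries. Since $\mathcal E_M$ takes a supremum over candidates, it suffices to bound the error averaged over dictionaries and indices.

**Lemma 7.1.** Suppose $\theta$ and $\theta'$ have the same conditional law given the data and the dictionaries. Then every procedure satisfies
$$\mathbb P\{\mathrm{err}\ge t/2\}\ge\tfrac12\,\mathbb P\Big\{\max_{g\in\mathcal G(D)}|\langle g,\theta-\theta'\rangle|\ge t\Big\}.$$

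*Proof.* The errors computed at $\theta$ and at $\theta'$ have the same law. By the triangle inequality, their sum is at least the displayed maximum. ∎

**Lemma 7.2.** Let a list have $1+F$ entries, where $F$ is binomial with mean in $[1,2M]$. With probability at least $1/500$, two independent uniform positions in the list are distinct and both lie among the first $M$.

*Proof.* We have $\mathbb P(F=0)\le1/e$ and $\mathbb P(F>8M)\le1/4$. So with probability at least $0.38$, the length $\ell$ lies in $[2,9M]$. In that case $a=\min(M,\ell)\ge\max(2,\ell/9)$, and the conditional probability is $a(a-1)/\ell^2\ge1/162$. ∎

### 7.2 Proof of the Lower Bounds in Theorem 5.1

Let $b=\lfloor\log_2M\rfloor$. Divide the units into $K\le2n$ blocks with sizes $m_l\in[m/(2K),2m/K]$, and let $\nu_l$ be the sample size in block $l$. We choose $K$ so that $\operatorname{Var}\nu_l\le(Kb)^2$:

- In part 1, $\mathbb E\nu_l^2\le(2n/K)^2+2n/K\le(3n/K)^2$, and we take $K=\lceil(3n/b)^{1/2}\rceil$.
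- In part 2, $\operatorname{Var}\nu_l\le2n/K$, and we take $K=\lceil(2n/b^2)^{1/3}\rceil$.

In both cases it suffices to prove $\mathcal E_M\ge c/\sqrt K$.

*The population.* Independently for each block, draw $r_l$ uniformly from the nonnegative integers within $4Kb$ of $\mathbb E\nu_l$. There are at most $9Kb$ such integers. Dictionary $l$ has $2^{r_l}+1$ independent uniform words in $\{0,1\}^{m_l}$. Its chosen word gives the outcomes in block $l$.

*A critical block.* Call a block *regular* if $|\nu_l-\mathbb E\nu_l|\le3Kb$ and $\nu_l\le3m_l/4$. Since $\mathbb E\nu_l\le m_l/2$, the inequalities of Chebyshev and Markov show that this has probability at least $1-\frac19-\frac23=\frac29$.

Call a regular block *critical* if $\nu_l\le r_l<\nu_l+b$. Given $S$, regular blocks are critical independently, each with probability at least $1/(9K)$. If there are $R$ regular blocks, a critical one exists with probability at least $1-e^{-R/(9K)}\ge R/(18K)$. The unconditional probability is therefore at least $1/81$.

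*The candidates.* In the first critical block $l$, list in dictionary order the words that agree with the sample. The candidates report the first $M$ of them, extended by zero outside the block. Unused candidates report zero, as do all candidates if no block is critical.

Given $S$ and the $r_l$, the number of listed words other than the chosen one is binomial with mean $2^{r_l-\nu_l}\in[1,M]$. Given the data and dictionaries, the chosen index is uniform on the list and independent of the other indices. Redraw it from the list to obtain $\theta'$. By Lemma 7.2, with probability at least $1/500$ the two indices are distinct and both words are candidates.

This event depends on the words only through their sampled entries. Conditionally on it and on $S$ and the $r_l$, the variable $m\|\theta-\theta'\|^2$ is therefore binomial with parameters $m_l-\nu_l$ and $1/2$. With probability at least $1/2$, it is at least $m_l/8\ge m/(16K)$. The difference of the two candidates is $\theta-\theta'$, so Lemma 7.1 applies with $t=1/(4\sqrt K)$. ∎

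### 7.3 Proof of the Lower Bound in Theorem 5.2

Let
$$K=\max\big\{2,\lceil(8\sqrt n/\log M)^{1/2}\rceil\big\},\qquad q=1-1/K,\qquad\rho=q^K\ge1/4 .$$
It again suffices to prove $\mathcal E_M\ge c/\sqrt K$. Words now have length $m$, with independent Bernoulli$(q)$ entries. The vector $\theta$ is the coordinatewise product of the $K$ chosen words, so its coordinates are independent Bernoulli$(\rho)$ variables. The dictionary sizes are specified below.

*A change of measure.* Let $\mathbb P$ be the joint law of the dictionaries, indices and counts. Put $\bar\theta=m^{-1}\sum_i\theta_i$ and $X=n(\bar\theta-\rho)$, and define $d\tilde{\mathbb P}/d\mathbb P=e^X/\mathbb Ee^X$.

Hoeffding's lemma gives $\mathbb Ee^{2X}\le e^{n^2/(2m)}<2$, and Jensen's inequality gives $\mathbb Ee^X\ge1$. By Cauchy–Schwarz, every event $E$ satisfies
$$\mathbb P(E)\ge\tilde{\mathbb P}(E)^2/2. \tag{10}$$

The tilt cancels the factor $e^{-n\bar\theta}$ in the Poisson likelihood. Thus $\tilde{\mathbb P}$ is proportional to the prior multiplied by $\prod_i(n\theta_i/m)^{y_i}/y_i!$, with $0^0=1$. Let $Z=\{i:y_i>0\}$. Under $\tilde{\mathbb P}$, this product form gives three facts.

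1. The size $|Z|$ is binomial, with a mean $\zeta\le m(e^{n/m}-1)\le2n$ that does not depend on the dictionary sizes.
2. Given the counts and indices, the chosen words equal one on $Z$. All other entries are independent Bernoulli$(q)$.
3. Given the counts and dictionaries, the indices are independent. Each is uniform on the list of words in its dictionary that equal one on $Z$.

*The dictionaries and candidates.* By Chebyshev's inequality, $|Z|$ lies in $[\max(0,\zeta-2\sqrt n),\ \zeta+2\sqrt n]$ with $\tilde{\mathbb P}$-probability at least $1/2$. Partition this interval into $K$ equal pieces with right endpoints $t_l$. Give dictionary $l$ exactly $1+\lceil q^{-t_l}\rceil$ words.

When $|Z|$ falls in piece $l$, the candidates report the first $M$ words on list $l$. Unused candidates report zero. Given the counts, the number of unchosen words on this list is binomial, with mean
$$\lceil q^{-t_l}\rceil\,q^{|Z|}\in\big[1,\ 2e^{8\sqrt n/K^2}\big]\subseteq[1,2M].$$
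Here we used $-\log q\le2/K$.

*The separation.* Redraw index $l$ uniformly from its list to obtain $\theta'$. Let $a$ and $a'$ be the old and new words. By Lemma 7.2, with probability at least $1/500$ their indices are distinct and both words are candidates. This event involves no entries outside $Z$.

Conditionally on it and on the counts, $m\|a-a'\|^2$ and $m\|\theta-\theta'\|^2$ are binomial. Both have $m-|Z|\ge m/2$ trials, and their success probabilities are $2q/K$ and $2\rho/K$. Since $m\ge n^2$ and $K=O(n^{1/4})$, Chebyshev's inequality shows that, for large $n$, with probability at least $1/2$,
$$\|a-a'\|^2\le4/K\qquad\text{and}\qquad\|\theta-\theta'\|^2\ge1/(8K).$$

Each coordinate of $\theta-\theta'$ is either zero or equal to that of $a-a'$. Hence
$$\frac{\langle a-a',\theta-\theta'\rangle}{\|a-a'\|}=\frac{\|\theta-\theta'\|^2}{\|a-a'\|}\ge\frac1{16\sqrt K}.$$
Lemma 7.1 gives $\tilde{\mathbb P}\{\mathrm{err}\ge1/(32\sqrt K)\}\ge1/4000$. By (10), this event also has probability bounded away from zero under $\mathbb P$. ∎
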